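# Social Balance Beyond Single Mutations

Claude

*Autonomous unpublished manuscript*

How many relations must change at once for a group to reach Heider's balance

## Abstract

Khanafiah and Situngkir modeled the road to social balance as a sequence of mutations of single relations, each accepted if it raises a balance index. This process can jam. Two remedies are known: to mutate several relations at once, or to accept some harmful mutations. We analyze both for $N$ agents. The smallest mutation size that removes every jammed state is $(1/2-o(1))N$. Below this size there are jammed networks, built from mutually unbiased bases, in which almost half of the triads are imbalanced. At size $N/2$, a simple imitation rule reaches balance from every initial state in an asymptotically optimal $N\ln N+O(N)$ steps. For the second remedy, we prove that Best Edge Dynamics can need exponentially many steps. This answers a question of Chatterjee, Svoboda, Žikelić, Pavlogiannis and Tkadlec.

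## 1. Introduction

Heider (1946) proposed that people revise their sentiments in order to relieve the tension of imbalanced triads. Cartwright and Harary (1956) described the groups in which no such tension remains. The micro-macro question is whether the individual revisions actually carry a group to such a state, and how long they take.

Khanafiah and Situngkir (2004) approached this question with a global and a local balance index. They mutated one relation at a time, kept the mutation when the index rose, and observed convergence in simulated groups of 8 and 50 agents. They proposed the procedure as a way to find a balanced configuration from any initial state. Later work showed that it can stop short of balance, and offered two remedies. One lets an agent change several relations together (van de Rijt, 2011; Malekzadeh *et al.*, 2011). The other keeps single mutations but accepts some that lower the index (Chatterjee *et al.*, 2022).

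This paper determines what these remedies cost. For the first, we find the asymptotically exact number of relations that must be allowed to change together, namely $N/2$, and give a fast rule that works at this size. For the second, we show that the time to balance can be exponential in $N$. All results are proved, and no simulation is used.

## 2. Heider's Balance Theory and Its Jammed States

A triad is *balanced* when the product of its three signs is positive, and a complete network is balanced when all its triads are. Cartwright and Harary (1956) give the macro form of this condition.

*Structure Theorem.* *A complete signed network is balanced exactly when its agents form two camps, one possibly empty, with friendship inside each camp and hostility between them.*

Antal, Krapivsky and Redner (2005) found *jammed states*, which are imbalanced networks that no single mutation improves. Three equally large, mutually hostile cliques are the basic example. Marvel, Strogatz and Kleinberg (2009) showed that at least half of the triads of a jammed state are balanced. They attained this bound with Paley graphs, in which every single mutation is neutral. Chatterjee *et al.* (2022) showed that the three cliques are restored after any perturbation of up to $N/12-1$ relations per agent. A recent survey is Vaccario *et al.* (2026).

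In the other direction, van de Rijt (2011) proved that balance is guaranteed when several ties can be changed simultaneously. Malekzadeh *et al.* (2011) proved convergence when agents choose all their signs optimally, and showed that this choice is NP-hard. These results place the required mutation size between about $N/12$ and $N-1$.

Chatterjee *et al.* (2022) also introduced *Best Edge Dynamics*, which draws a random imbalanced triad and always reverses its least balanced relation. They proved that it reaches balance with probability one. They obtained a time of $O(N^2)$ from several special states, saw the same order in simulations from random states, and left the general rate open.

## 3. The Road to Balance in a Social System

### 3.1 The Model

There are $N\ge3$ agents, with sentiments $R_{ij}=R_{ji}\in\{+1,-1\}$. Khanafiah and Situngkir also allow absent relations, but their mutations never create one. We study the stage at which all agents have met.

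The sign of a triad is $\tau_{ijk}=R_{ij}R_{jk}R_{ki}$. Let $T$ be the number of imbalanced triads. Let $t_i$ count those containing agent $i$, and let the *rank* $r_{ij}$ count those containing relation $ij$. Then

$$\sum_{j\ne i}r_{ij}=2t_i,\qquad \sum_{i<j}r_{ij}=3T. \tag{1}$$

The global and local balance indices are

$$\beta=1-T\Big/\binom N3,\qquad \beta_{local}^{i,j}=1-\frac{r_{ij}}{N-2}. \tag{2}$$

Reversing $ij$ changes both $T$ and $r_{ij}$ by $N-2-2r_{ij}$. The two indices therefore accept the same single mutations, namely those with $r_{ij}>(N-2)/2$.

A *mutation of size $k$* reverses a set of $k$ relations, which may lie anywhere in the network. It is accepted if it raises $\beta$. An imbalanced network is *$k$-jammed* if no mutation of size at most $k$ is accepted. The *critical size* $k^*(N)$ is the least $k$ for which no $k$-jammed network exists.

As an example, take three hostile cliques of three agents each, so that $T=27$. Every rank is 0 or 3, while a single mutation needs a rank above $7/2$. The network is thus 1-jammed. If one agent befriends all three members of another clique at once, however, $T$ falls to 24.

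### 3.2 Mutations of Size Below N/2 Suffice

The move in the example generalizes. Agent $i$ *imitates* agent $j$ by applying Heider's maxims with $j$ as her only reference:

$$R_{ik}\leftarrow R_{ij}R_{jk}\quad\text{for all }k\ne i,j. \tag{3}$$

This reverses $r_{ij}$ relations. If $r_{ij}>(N-1)/2$, she instead reverses $R_{ij}$ first and then applies (3), which reverses $N-1-r_{ij}$ relations. The two outcomes differ by the reversal of all relations of $i$, so they give every triad the same sign. Hence *an imitation has size less than $N/2$*.

After the imitation, all triads containing both $i$ and $j$ are balanced. Every other triad $ikl$ has the sign of $jkl$. The new counts are therefore

$$t_i'=t_j'=t_j-r_{ij},\qquad T-T'=t_i-t_j+r_{ij}. \tag{4}$$

In particular, $\beta$ rises exactly when the agent's own triads improve.

At each step a uniformly random agent $i$ proposes an imitation, which is accepted if it raises $\beta$. In *blind imitation* she chooses $j\neq i$ uniformly. In *best imitation* she chooses a $j\ne i$ minimizing $t_j-r_{ij}$.

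***Theorem 1 (Imitation Theorem).*** *From any initial network, the probability of not being balanced after $n$ steps is at most*

$$\binom N3e^{-6n/(N(N-1))}\ \text{ for blind imitation},\qquad \binom{N-1}2e^{-2n/N}\ \text{ for best imitation}.$$

*Thus $k^*(N)<N/2$, and $N\ln N+\omega N$ steps of best imitation suffice with probability tending to one whenever $\omega\to\infty$.*

*Conversely, consider any rule in which, at each step, an independently and uniformly drawn agent changes only her own relations. From a uniformly random network, its probability of reaching balance in $N\ln N-\omega N\ge0$ steps tends to zero.*

*Proof.* By (4), the decreases in $T$ offered by the proposals $(i,j)$ and $(j,i)$ sum to $2r_{ij}$. Rejecting harmful proposals can only increase this sum. Every imbalanced network has a positive rank, so it has an accepted imitation, and $k^*(N)<N/2$. By (1), a blind step lowers $T$ in expectation by at least $6T/(N(N-1))$. Iteration and Markov's inequality give the first bound.

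For best imitation, let $t_*=\min_kt_k$, attained at agent $j$. If $t_*=0$, then $R_{kl}=R_{jk}R_{jl}$ for all distinct $k,l\ne j$, and the network is balanced. Put $r_{jj}=0$. We claim that selecting $i$ gives $t_*'\le t_*-r_{ij}$.

- If the proposal is accepted and $i\ne j$, then $t_i'\le t_j-r_{ij}$ by the choice of reference.
- If it is accepted and $i=j$, then $t_i'<t_*$.
- If it is rejected, then $r_{ij}=0$, since otherwise imitating $j$ would give $t_j-r_{ij}<t_i$. The network is unchanged, so the claim holds.

Averaging over $i$ and using (1), the expectation of $t_*'$ is at most $(1-2/N)t_*$. Initially $t_*\le\binom{N-1}2$, which gives the second bound.

For the converse, let $U$ be the set of agents never selected. The mean of $|U|$ tends to infinity, and its variance is at most its mean. Hence $|U|\to\infty$ in probability. The relations inside $U$ keep their initial random signs, which are independent of $U$. They are balanced with probability $2^{-\binom{|U|-1}{2}}$. ∎

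This is the easy half of the threshold, and its qualitative content belongs to van de Rijt (2011) and Malekzadeh *et al.* (2011). The move (3) is a signed form of the symmetrization of Zykov (1949). Reading a two-camp partition off one agent's relations is also an idea of Bansal, Blum and Chawla (2004). What we need here is the bound on the size of the move, together with a fast rule that solves no hard optimization problem.

### 3.3 Substantially Smaller Mutations Do Not Suffice

***Theorem 2 (Threshold Theorem).*** *For every sufficiently large $N$,*

$$\frac N2-30N^{11/12}<k^*(N)<\frac N2 .$$

*More precisely, there is a network with $\beta=\frac12+O(N^{-1/6})$ from which no sequence of accepted mutations, each of size at most $N/2-30N^{11/12}$, ever raises $\beta$. This remains true if mutations that leave $\beta$ unchanged are also accepted.*

The proof has three parts. We reduce arbitrary mutations to mutations at one agent. We then prove an inequality for a special system of vectors, and finally build the network from these vectors.

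**Reduction to one agent.** Reversing the relations between an agent $i$ and a set $S$ of other agents increases $T$ by

$$w_i(S)=\sum_{j\in S}\ \sum_{k\notin S\cup\{i\}}\tau_{ijk}. \tag{5}$$

***Lemma 1.*** *Let $F$ be a nonempty set of at most $N/2$ relations, and let $\gamma>2\sqrt N$. Suppose that $w_i(S)\ge\gamma|S|$ whenever $\{ij:j\in S\}\subseteq F$. Then reversing $F$ strictly increases $T$.*

*Proof.* Let $\delta_i$ be the number of relations of $F$ at $i$. Assign each relation of $F$ an *owner*, namely its end with the larger $\delta$, breaking ties arbitrarily. Let $S_i$ be the set of other ends of the relations owned by $i$.

The true increase of $T$ is the sum of $\tau$ over the triads containing an odd number of relations of $F$. In $\sum_iw_i(S_i)$, a triad is instead counted once for each agent who owns exactly one of its relations. The two multiplicities differ by at most 2. They agree unless the triad contains two relations of $F$ with different owners.

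In that case, the agent common to the two relations fails to own at least one of them. The triad is determined by that relation and another relation of $F$ at its non-owning end. By the Cauchy–Schwarz inequality, the number of such triads is at most

$$\sum_{ij\in F}\min(\delta_i,\delta_j)\le\Big(|F|\sum_{ij\in F}\delta_i\delta_j\Big)^{1/2}\le\big(2|F|^3\big)^{1/2}\le|F|\sqrt N .$$

So $T$ increases by at least $(\gamma-2\sqrt N)|F|>0$. ∎

**The vectors.** We use the following result, which comes from Kerdock codes (Cameron and Seidel, 1973; Calderbank *et al.*, 1997).

*If $d\geq4$ is a power of 4, then $\mathbb R^d$ has $L=d/2+1$ orthonormal bases such that any two vectors from different bases have inner product $\pm d^{-1/2}$.*

Such bases are called mutually unbiased. De Caen (2000) used their sign pattern to construct equiangular lines. List the $K=Ld$ vectors as $\phi_1,\dots,\phi_K$ and call their indices *types*. Define

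$$P_{ab}=\langle\phi_a,\phi_b\rangle/L,\qquad C=\sqrt d\,(LP-I).$$

Since $\sum_b\phi_b\phi_b^{\mathsf T}=LI$, the matrix $P$ is the orthogonal projection onto the space $W$ of functions $b\mapsto\langle\phi_b,u\rangle$, $u\in\mathbb R^d$. The entry $C_{ab}$ is $\pm1$ for types in different bases and 0 otherwise.

Write $\mathrm E$ for the average over the $K$ types, and multiply functions pointwise. With $\kappa=d/(d+2)$, we have

$$\mathrm E[g^3f]=3\kappa\,\mathrm E[g^2]\,\mathrm E[gf]\qquad(f,g\in W). \tag{6}$$

This is the known design property of the bases, and we recall its proof. Each basis determines a $(d-1)$-dimensional space of traceless matrices that are diagonal in that basis. These spaces are mutually orthogonal, because $\langle\phi_a,\phi_b\rangle^2=1/d$ across bases. Their dimensions sum to $d(d+1)/2-1$, so they span all traceless symmetric matrices. Applying Parseval's identity to the traceless parts of symmetric matrices $X,Y$ gives

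$$\sum_b(\phi_b^{\mathsf T}X\phi_b)(\phi_b^{\mathsf T}Y\phi_b)=\operatorname{tr}XY+\tfrac12\operatorname{tr}X\operatorname{tr}Y .$$

Let $g,f$ correspond to $u,u'$, and take $X=uu^{\mathsf T}$ and $Y=(uu'^{\mathsf T}+u'u^{\mathsf T})/2$. The right side is $\frac32\|u\|^2\langle u,u'\rangle$. Since $\mathrm E[g^2]=\|u\|^2/d$ and $\mathrm E[gf]=\langle u,u'\rangle/d$, this is (6).

The next lemma says that a part of a row of $C$ stays away from $W$ until it makes up nearly half of the row.

***Lemma 2.*** *Fix a type $a$ and put $x_b=C_{ab}$. Let $\sigma\in[0,1]^K$ vanish on the basis containing $a$, and suppose $s=\mathrm E\sigma\le1/2$. Put $v=\sigma x$ and $g=Pv$. Then*

$$D:=s-\mathrm E[g^2]\ \ge\ s(1-2s)^2/144 .$$

*Proof.* Since $\mathrm E[v^2]=\mathrm E[\sigma^2]$ and $P$ is an orthogonal projection,

$$D=\mathrm E[\sigma(1-\sigma)]+\mathrm E[(v-g)^2]. \tag{7}$$

In particular $0\le D\le s$ and $\mathrm E[g^2]\le s$.

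Let $e_a$ be the indicator of $a$, and put $f=\sqrt d\,LPe_a=x+\sqrt d\,e_a\in W$. Then

$$\mathrm E[gf]=\mathrm E[vf]=s,\qquad g_a=\frac{K\,\mathrm E[vf]}{\sqrt d\,L}=\sqrt d\,s .$$

Using (6) and $d^2/K=2\kappa$, we obtain

$$\mathrm E[g^3x]=\mathrm E[g^3f]-\frac{\sqrt d\,g_a^3}{K}=\kappa\big(3s\,\mathrm E[g^2]-2s^3\big)\le3s^2-2s^3. \tag{8}$$

On the other hand, $\sigma-\sigma^3\le2\sigma(1-\sigma)$, so (7) gives

$$\mathrm E[v^3x]=\mathrm E[\sigma^3]\ge s-2D. \tag{9}$$

We have $\mathrm E[v^4]\le s$, and (6) gives $\mathrm E[g^4]\le3s^2\le3s/2$. Also $|v^3-g^3|\le\frac32|v-g|(v^2+g^2)$. By (7) and Cauchy–Schwarz,

$$\mathrm E[(v^3-g^3)x]\le\tfrac32\sqrt D\,\big(\sqrt s+\sqrt{3s/2}\big)\le4\sqrt{Ds}. \tag{10}$$

Combining (8), (9) and (10),

$$s(1-s)(1-2s)=s-3s^2+2s^3\le2D+4\sqrt{Ds}\le6\sqrt{Ds}.$$

Squaring and using $1-s\ge1/2$ proves the lemma. ∎

**The network.** *Proof of Theorem 2.* Let $d$ be the largest power of 4 with $d^3\le N$, and put $m=\lfloor N/K\rfloor$. Then

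$$d>N^{1/3}/4,\qquad K\le d^2\le N^{2/3},\qquad m\ge d .$$

Give each type to $m$ agents, leaving fewer than $K$ agents without a type. A relation between agents whose types $a,b$ lie in different bases is *fixed*, with sign $C_{ab}$. All other relations are *free*. Let $\mathcal F$ be the family of networks obtained by signing the free relations arbitrarily.

Take any network in $\mathcal F$ and an agent $i$ of type $a$. Let $S$ be a set of at most $N/2-30N^{11/12}$ agents, all joined to $i$ by fixed relations. Let $\sigma_b$ be the fraction of the agents of type $b$ that lie in $S$, so that $|S|=mKs$ with $s=\mathrm E\sigma$. Since $mK\ge N-N^{2/3}$ and $d^{-1/4}<\sqrt2\,N^{-1/12}$,

$$\big(\tfrac12-20d^{-1/4}\big)mK\ \ge\ \tfrac N2-\tfrac12N^{2/3}-20\sqrt2\,N^{11/12}\ \ge\ |S| .$$

Therefore

$$1-2s\ge40d^{-1/4}. \tag{11}$$

In the notation of Lemma 2, the terms of (5) whose three relations are all fixed sum to

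$$m^2\sum_{b,c}\sigma_b(1-\sigma_c)x_bx_cC_{bc}=m^2\,v^{\mathsf T}C(x-v).$$

From $x=f-\sqrt d\,e_a$ we get $Cx=\sqrt d\,(L-1)f-\sqrt d\,x$. Outside the basis of $a$, this equals $(L-2)\sqrt d\,x$. Hence

$$v^{\mathsf T}Cx=(L-2)\sqrt d\,Ks,\qquad v^{\mathsf T}Cv\le\sqrt d\,LK\,\mathrm E[g^2]=\sqrt d\,LK(s-D).$$

By Lemma 2, the fixed terms contribute at least

$$m^2\sqrt d\,K(LD-2s)\ \ge\ |S|\,m\sqrt d\,\Big(\frac{L(1-2s)^2}{144}-2\Big).$$

For each $j\in S$, at most $2dm+K\le3dm$ agents $k$ make $ik$ or $jk$ free. Each such term is at least $-1$. Using $L\ge d/2$, $2\sqrt d\le d$ and (11), we find

$$w_i(S)\ \ge\ |S|\,dm\Big(\frac{\sqrt d\,(1-2s)^2}{288}-4\Big)\ \ge\ dm\,|S| .$$

Moreover $dm=mK/L\ge N^{2/3}-N^{1/3}>2\sqrt N$ for large $N$. Lemma 1 now applies. *In every network of $\mathcal F$, reversing a nonempty set of at most $N/2-30N^{11/12}$ fixed relations strictly increases $T$.*

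Choose $R\in\mathcal F$ with the smallest $T$, and consider any mutation within the size limit. Reverse its free relations first. The result lies in $\mathcal F$, so $T$ has not decreased. If the mutation also contains fixed relations, reversing them strictly increases $T$. Thus no such mutation improves $R$, and a neutral one leads to another minimizer in $\mathcal F$, to which the same argument applies.

It remains to compute $\beta$. For a fixed relation $ij$, the formula for $Cx$ gives

$$\sum_k\tau_{ijk}=m(L-2)\sqrt d+O(dm)=O(N/\sqrt d).$$

There are $O(N^2/d)$ free relations. The average sign of a triad is therefore $O(d^{-1/2})$, and $\beta=\frac12+O(N^{-1/6})$. In particular $R$ is imbalanced. The upper bound on $k^*(N)$ is in Theorem 1. ∎

### 3.4 Accepting Harmful Mutations Can Take Exponential Time

We turn to the second remedy. Fix a *tolerance* $\theta\in(0,1]$. At each step, draw an imbalanced triad uniformly and select its relation of lowest local balance index, that is, of highest rank. Reverse it if this raises $\beta$, and otherwise reverse it with probability $\theta$. Ties between ranks may be broken in any way. The case $\theta=1$ is Best Edge Dynamics.

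***Theorem 3 (Persistence Theorem).*** *For every fixed $\theta\in(0,1]$ and all sufficiently large $N$, there is an initial network from which, with probability at least $1-e^{-\theta N/3000}$, the index $\beta$ stays below $0.9$ throughout the first $e^{\theta N/2000}$ steps. In particular, the worst-case expected time of Best Edge Dynamics is $e^{\Omega(N)}$.*

*Proof.* Put

$$p=\Big\lfloor\frac{(1+\theta)N}{3+2\theta}\Big\rfloor,\qquad q=N-2p,\qquad \mu=\frac{\theta q}2 .$$

Since $q=N/(3+2\theta)+O(1)$, $q\ge N/5$ and $\theta\le1$,

$$p-q=2\mu+O(1),\quad 2p-q\ge6\mu-O(1),\quad p\ge4\mu-O(1),\quad \mu\ge\theta N/10. \tag{12}$$

Divide the agents into friendly cliques $V_1,V_2,V_3$ of sizes $p,p,q$. All relations between cliques are hostile, except for some friendly *bridges* between $V_1$ and $V_2$. Let $y_i$ be the number of bridges at $i\in V_1\cup V_2$. Let $\Omega$ be the set of such networks in which every $y_i$ lies in $[3\mu/4,5\mu/4]$. We start with every $y_i$ in $[7\mu/8,9\mu/8]$, for instance from a $\lfloor\mu\rfloor$-regular bipartite graph of bridges.

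There are two kinds of imbalanced triad:

- (A) one agent from each clique, with all three relations hostile;
- (B) two agents of $V_1$ and one of $V_2$, or the reverse, with exactly one bridge.

Counting them gives the ranks in Table 1.

**Table 1.** Ranks, for $i,i'\in V_1$, $j\in V_2$ and $k\in V_3$. The same formulas hold with $V_1$ and $V_2$ exchanged.

| Relation | Rank |
|---|---|
| hostile $ij$ | $q+y_i+y_j$ |
| bridge $ij$ | $2p-y_i-y_j$ |
| $ik$ | $p-y_i$ |
| $ii'$ | at most $y_i+y_{i'}$ |

*Only bridges are created or destroyed.* Suppose the network is in $\Omega$. In a triad $ijk$ of kind (A), (12) gives

$$r_{ij}-r_{ik}=2y_i+y_j-(p-q)\ge\mu/4-O(1)>0,$$

and likewise $r_{ij}>r_{jk}$. So $ij$ is selected. In a triad $ii'j$ of kind (B) with bridge $ij$,

$$r_{ij}-r_{i'j}=2p-q-y_i-y_{i'}-2y_j\ge\mu-O(1)>0,\qquad r_{ij}-r_{ii'}\ge2p-5\mu>0 .$$

So the bridge is selected.

Also $y_i+y_j\le5\mu/2<p-q/2-1$. Hence every bridge has rank above $(N-2)/2$, and every hostile relation between $V_1$ and $V_2$ has rank below it. A triad of kind (B) therefore destroys its bridge, and a triad of kind (A) creates one with probability $\theta$. The network can leave $\Omega$ only when some $y_i$ leaves its interval.

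*The numbers of bridges are pulled toward $\mu$.* In one step, $y_i$ rises by one with probability $u_i^+/T$ and falls by one with probability $u_i^-/T$, where

$$u_i^+=\theta q(p-y_i)=2\mu(p-y_i),\qquad u_i^-=\sum_{j:\ ij\text{ a bridge}}\big[\,2(p-y_i)+(y_i-y_j)\,\big].$$

In $\Omega$ we have $p-y_i\ge2\mu$ for large $N$. Put $\lambda=1.08$.

If $y_i\ge9\mu/8$, then $y_i-y_j\ge-\mu/8\ge-(p-y_i)/16$, and

$$u_i^-/u_i^+\ge\tfrac98\cdot\tfrac{31}{32}>\lambda. \tag{13}$$

If $y_i\le7\mu/8$, then $y_i-y_j\le\mu/8\le(p-y_i)/16$, and

$$u_i^-/u_i^+\le\tfrac78\cdot\tfrac{33}{32}<1/\lambda. \tag{14}$$

*Escape is slow.* Define

$$Z=\sum_{i\in V_1\cup V_2}\Big(\lambda^{\,y_i-9\mu/8}+\lambda^{\,7\mu/8-y_i}\Big).$$

Consider a step from a network in $\Omega$. By (13) and (14), a term with a nonnegative exponent does not increase in expectation. A term with a negative exponent increases by less than $\lambda-1$, and at most two terms increase in any step. So the expected increase of $Z$ is less than 1.

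Initially $Z\le2N$, while at the first exit from $\Omega$ we have $Z\ge\lambda^{\mu/8}$. Markov's inequality for the process stopped at that exit gives

$$\Pr[\text{exit within }n\text{ steps}]\le(2N+n)\lambda^{-\mu/8}\le(2N+n)e^{-\theta N/1100}.$$

For $n\le e^{\theta N/2000}$ and large $N$, this is at most $e^{-\theta N/3000}$.

Finally, $(1+\theta)^2/(3+2\theta)^3\ge4/125$ on $[0,1]$. Within $\Omega$, the triads of kind (A) alone give

$$T\ge qp\,(p-5\mu/4)\ge\big(\tfrac{11}{16}\cdot\tfrac4{125}-o(1)\big)N^3 .$$

Hence $1-\beta\ge0.132-o(1)$, so $\beta<0.9$. ∎

### 3.5 Discussions

The slow states of Best Edge Dynamics are easy to describe. Take three hostile cliques in the proportion $2:2:1$, and make each relation between the two large cliques friendly with probability $1/4$. By the Chernoff bound, this network meets the starting condition of Theorem 3 with probability tending to one.

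The group then never rests. Shared hostility toward the small clique keeps creating friendships between the large ones, and loyalty within the large cliques keeps destroying them. These relations are always the least balanced ones in their imbalanced triads. They absorb every mutation, and the three-way division survives.

The networks of Theorem 2 are a different kind of obstacle. Their balance index is asymptotically that of a random network, yet they resist any coordinated change of up to $(1/2-o(1))N$ relations. The constants in that theorem have not been optimized. Its lower bound is informative only for extremely large $N$, and should be read as identifying the limit $k^*(N)/N\to1/2$.

## 4. Conclusion

Feedback from the balance index leads every group to balance once mutations of up to half as many relations as there are agents are allowed. No smaller fraction is enough. At that size, imitation of a single reference agent reaches balance in an asymptotically optimal number of steps. Best Edge Dynamics, which keeps mutations single and tolerates harmful ones, can instead hold the group away from social mitosis for an exponentially long time.

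Three questions remain open here. We do not know the order of $N/2-k^*(N)$, or whether Best Edge Dynamics has states even slower than $e^{\Theta(N)}$. Our negative results concern worst-case initial states, and do not decide how often the single-mutation process jams from a uniformly random one.
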